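# Isomorphisms and symmetries of cut polytopes of graphs and cycle polytopes of regular matroids

Claude

*Autonomous unpublished manuscript*

We determine all isomorphisms between face lattices of cut polytopes of graphs and, more generally, of cycle polytopes of regular matroids. We show that each of them is affine. For graphs, each is composed of a matroid isomorphism, a switching, and reflections attached to the 4-cycles that are also cuts. It follows that the face lattice of the cut polytope determines a simple graph up to 2-isomorphism. We also obtain the order of the symmetry group for every graph and solve the isomorphism problem for cut algebras.

## 1. Introduction

The cut polytope of a graph has been a central object of polyhedral combinatorics since the work of Barahona and Mahjoub (1986). It also appears in the theory of $\ell_1$-metrics and correlation inequalities (Deza and Laurent (1997)) and in algebraic statistics (Sturmfels and Sullivant (2008)). Its facets are enumerated and classified up to symmetry, so it is important to know its symmetry group. For a connected graph $G$ with $n\ge 3$ vertices, the switchings and the automorphisms of $G$ generate a group of order $2^{n-1}|\mathrm{Aut}(G)|$, called the restricted symmetry group. Deza, Grishukhin and Laurent (1991) proved that for the complete graph $K_n$ this is the whole isometry group unless $n=4$, where its index is six. Deza, Goldengorin and Pasechnik (2006) treated the corresponding cones.

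For other graphs only special cases have been known. Friese and Ladisch (2016) excluded further affine symmetries for a particular class of graphs. Deza and Dutour Sikirić (2016) called a graph *singular* if its cut polytope has more symmetries than the restricted ones. They computed the group for a number of graphs, examined the connected graphs with four to six vertices, and recorded singular families such as $K_{2,m}$ and $K_{1,1,m}$. On the combinatorial side, Chimani *et al.* (2019) classified the graphs whose cut polytopes are simple or simplicial. To our knowledge, two basic questions have remained open: what is the symmetry group for a general graph, and when do two graphs have equivalent cut polytopes?

The purpose of this paper is to answer both questions, for combinatorial as well as affine equivalence. We prove that two simple graphs have combinatorially equivalent cut polytopes if and only if their cycle matroids are isomorphic. We also show that the only symmetries not explained by the matroid and by switching come from the 4-cycles which are also cuts. This gives a formula for the order of the group and a characterization of the singular graphs.

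The results hold for the cycle polytopes (Barahona and Grötschel (1986)) of all regular matroids, and so they also cover Eulerian subgraph polytopes. They may be compared with the theorem of Su and Wagner (2010) that the lattice of integer flows determines a regular matroid without coloops.

The paper is arranged as follows. Section 2 introduces the notation and the facts on regular matroids that we use. In Section 3 we prove that combinatorial isomorphisms are affine. In Section 4 we classify the affine isomorphisms, count the symmetries and specialize to graphs. Section 5 contains applications to cut algebras and binary codes, and Section 6 some remarks on what remains open.

## 2. Preliminaries

Let $E$ be a non-empty finite set. We identify subsets of $E$ with vectors in $\mathrm{GF}(2)^E$, so that $A+B$ is the symmetric difference. A *code* is a subspace $C$ of $\mathrm{GF}(2)^E$, and its elements are called *words*. The dual code $C^\perp$ consists of the sets that meet every word of $C$ in an even number of elements. We call $C$ *projective* if $C^\perp$ has no word of size one or two.

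For $A\subset E$, let $\mathbf 1_A\in\mathbb R^E$ be the indicator vector of $A$, and let $\sigma_A=\mathbf 1_E-2\cdot\mathbf 1_A$. Define

$$V(C)=\{\sigma_A\mid A\in C\},\qquad P(C)=\mathrm{conv}\,V(C).$$

Products of vectors are taken coordinatewise. Then $V(C)$ is a group, and it is the vertex set of $P(C)$. We identify a face with its set of vertices. Thus $F\subset V(C)$ is a face if and only if it is the zero set of an affine function that is non-negative on $V(C)$.

For $S\subset E$, the function $\prod_{e\in S}z_e$ is a character of $V(C)$, and it is trivial exactly when $S\in C^\perp$. Hence $C$ is projective if and only if

$$\frac1{|C|}\sum_{z\in V(C)}z=0,\qquad \frac1{|C|}\sum_{z\in V(C)}zz^{\top}=I. \tag{2.1}$$

In this case $P(C)$ has dimension $|E|$. We will repeatedly use the identity

$$z-z\sigma_A-z\sigma_B+z\sigma_{A+B}=4z\mathbf 1_{A\cap B}, \tag{2.2}$$

which is checked coordinate by coordinate.

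Let $C$ and $C'$ be projective codes on $E$ and $E'$. A *combinatorial isomorphism* from $P(C)$ to $P(C')$ is a bijection $\varphi:V(C)\to V(C')$ under which faces correspond to faces. It is *affine* if it is the restriction of an invertible affine map. By (2.1), an affine isomorphism has the form $\varphi(z)=Uz$ with an orthogonal matrix $U$.

There are two evident kinds of affine isomorphisms. A *switching* of $P(C')$ is the multiplication by an element of $V(C')$. An *equivalence* is the relabeling of coordinates given by a bijection $\pi:E\to E'$ with $\pi(C)=C'$. Suppose that an isomorphism is given by a signed permutation matrix. Its signs are the coordinates of the image of $\sigma_\varnothing$, which lies in $V(C')$. Hence it is an equivalence followed by a switching.

We follow Oxley (2011) for matroids. A *cycle* of a binary matroid $N$ is a disjoint union of circuits. The cycles form a code $C$ that determines $N$, and $C^\perp$ is the cycle space of the dual matroid. We write $P(N)=P(C)$ and call it the *cycle polytope* of $N$. Equivalences of cycle spaces are the same as isomorphisms of matroids.

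The code $C$ is projective if and only if $N$ is cosimple. This is no real restriction, because coloops give constant coordinates and elements in series give repeated coordinates. For a simple graph $G$ with cycle matroid $M(G)$, the cuts of $G$ are the cycles of the cosimple regular matroid $M(G)^*$. The *cut polytope* of $G$ is

$$\mathrm{CUT}(G)=P(M(G)^*).$$

For a 3-edge-connected graph, $P(M(G))$ is the Eulerian subgraph polytope.

Finally we recall two facts on a regular matroid $N$ represented by a totally unimodular matrix. A *flow* is an integer vector in the kernel of the matrix. A *circuit flow* is a flow with entries in $\{0,\pm1\}$ whose support is a circuit. Every circuit is the support of a circuit flow, and the reduction of a flow modulo 2 is a cycle.

- **(R1)** Every flow $\gamma$ is a sum of circuit flows, each of which has the sign of $\gamma$ at every element of its support (Tutte (1956)). We call such a sum a *decomposition* of $\gamma$.
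- **(R2)** If every cocircuit containing $e$ has more than $k$ elements, then there is a flow with value $k$ at $e$ and values in $\{0,\pm1\}$ elsewhere. This is the max-flow min-cut theorem for regular matroids (Minty (1966)).

## 3. Structure of combinatorial isomorphisms

In this section we show that the face lattice determines the affine structure. We consider the following conditions on a code $C$.

- **(C1)** The sets $A\cap B$, $A,B\in C$, span $\mathrm{GF}(2)^E$.
- **(C2)** For each $e\in E$ there are $A,B\in C$ with $A\cap B=\{e\}$.
- **(C3)** If $e$ lies in no three-element word of $C^\perp$, then every word of $C$ avoiding $e$ is a sum of words, each of which is disjoint from some word containing $e$.

Clearly (C2) implies (C1), and (C1) implies that $C$ is projective.

For the cuts of a simple graph these conditions are easy to verify. Let $\delta(w)$ be the set of edges at the vertex $w$, and let $e=uv$. Then $\delta(u)\cap\delta(v)=\{e\}$. The cuts avoiding $e$ are spanned by the $\delta(w)$ with $w\ne u,v$. If $e$ lies in no triangle, each such $\delta(w)$ is disjoint from $\delta(u)$ or from $\delta(v)$. The next lemma extends this to regular matroids.

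**Lemma 1.** *The cycle space of a cosimple regular matroid $N$ satisfies* (C2) *and* (C3).

**Proof.** Every cocircuit has at least three elements. Apply (R2) with $k=2$ and decompose the resulting flow. Two circuits of the decomposition contain $e$, and they have no other element in common. This proves (C2).

Now suppose that every cocircuit containing $e$ has at least four elements. Call a cycle *free* if it is disjoint from some cycle containing $e$, and let $C_0$ be the span of the free cycles. We must show that every cycle avoiding $e$ lies in $C_0$.

By (R2) there is a flow $\beta$ with $\beta_e=3$ and values in $\{0,\pm1\}$ elsewhere. After changing signs of columns we may assume $\beta\ge0$. Let $B$ be the support of $\beta$, and let $\bar\beta$ be its reduction modulo 2.

First we consider cycles contained in $B$. Let $D$ be a non-negative circuit flow with support in $B$. Since $\beta-D\ge0$, the flow $D$ is a term of some decomposition of $\beta$. In this decomposition exactly three circuits contain $e$, and all the circuits are pairwise disjoint outside $e$. The circuits that avoid $e$ are therefore free, and so is the sum of any two of the three that contain $e$. Hence, modulo $C_0$,

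$$\mathrm{supp}\,D\equiv\begin{cases}\bar\beta,&\text{if } D_e=1,\\ 0,&\text{if } D_e=0.\end{cases} \tag{3.1}$$

Any cycle $Z\subset B\setminus\{e\}$ is the support of a flow $Y$ with entries in $\{0,\pm1\}$. The flow $Y+2\beta$ is non-negative and has value 6 at $e$. Decomposing it and using (3.1), we obtain $Z\equiv6\bar\beta\equiv0$. Thus $Z\in C_0$.

Next let $A$ be a circuit of the contraction $N/B$. We construct a free cycle whose part outside $B$ is $A$. Every circuit of $N$ inside $A\cup B$ either contains $A$ or avoids $A$, and at least one contains $A$. Take a circuit flow on such a circuit, add $\beta$, and decompose the result. This yields a circuit flow $D$ that is non-negative on $B$ and satisfies $A\subset\mathrm{supp}\,D\subset A\cup B$.

The flow $\beta-D$ has value 2 or 3 at $e$, values in $\{0,1\}$ on $B\setminus\{e\}$, and values $\pm1$ on $A$. In a decomposition of it, the circuits are pairwise disjoint outside $e$, and exactly one of them, say $Z$, contains $A$. At least two of them contain $e$. Hence one of the others is a circuit $R\subset B$ that contains $e$ and carries a non-negative circuit flow.

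If $e\notin Z$, then $Z$ is disjoint from $R$ and is free. Suppose that $e\in Z$. As shown above, $R$ occurs in a decomposition of $\beta$, so there is a circuit $R'\subset B$ with $R\cap R'=\{e\}$. Then $Z+R'$ is disjoint from $R$ and is free. In both cases we have the required cycle.

Finally let $Z$ be any cycle avoiding $e$. The set $Z\setminus B$ is a disjoint union of circuits of $N/B$. Adding the corresponding free cycles to $Z$ gives a cycle contained in $B\setminus\{e\}$. Therefore $Z\in C_0$. □

We now show that the relations $x+y=x'+y'$ among vertices can be read from the face lattice. The pairs with a given sum are the fibers of degree two in the sense of algebraic statistics. Below they are described as orbits of sign changes on the coordinates where $x$ and $y$ differ, as Hara, Aoki and Takemura (2010) did for hierarchical models.

**Lemma 2.** *Let $x,y,x',y'\in V(C)$. Then $x+y=x'+y'$ if and only if the smallest face containing $x,y$ equals the smallest face containing $x',y'$.*

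**Proof.** Put

$$F=\{z\in V(C)\mid z_e=x_e\text{ whenever }x_e=y_e\}.$$

This is a face containing $x$ and $y$, and it depends only on $x+y$. For $z\in F$ we have $zxy\in F$ and $z+zxy=x+y$. Any face that contains $x$ and $y$ contains their midpoint, and so it contains every $z\in F$. Hence $F$ is the smallest such face. Moreover $F$ is centrally symmetric with center $(x+y)/2$, so $F$ determines $x+y$. □

The next lemma is the equality case of a familiar bound on the support of a quadratic polynomial on the cube (see Nisan and Szegedy (1994)).

**Lemma 3.** *Suppose that $C$ satisfies* (C2). *Let $f$ be an affine function that is non-negative on $V(C)$ and positive at exactly $|C|/4$ vertices. Then $f$ has the same value at all these vertices.*

**Proof.** Write $f(z)=a_0+\sum_e a_ez_e$. Since $f$ is not constant, $a_e\neq0$ for some $e$. Choose $A,B\in C$ with $A\cap B=\{e\}$. By (2.2),

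$$f(z)-f(z\sigma_A)-f(z\sigma_B)+f(z\sigma_{A+B})=4a_ez_e\ne0$$

for all $z\in V(C)$. Hence every coset of the group generated by $\sigma_A$ and $\sigma_B$ contains a vertex where $f$ is positive. This group has at most four elements. By counting, it has exactly four, and each coset contains exactly one such vertex. The value of $f$ at that vertex is $4|a_e|$. □

With these lemmas we obtain the main result of this section.

**Theorem 1.** *Let $C$ be a projective code satisfying* (C3), *and let $C'$ be a code satisfying* (C2). *Then every combinatorial isomorphism $\varphi$ from $P(C)$ to $P(C')$ is affine.*

**Proof.** The two polytopes are full-dimensional and have the same dimension. So it suffices to show that, for each $e\in E$, the $e$-th coordinate of $\varphi^{-1}$ is an affine function on $V(C')$.

Suppose first that $e$ lies in a three-element word $T$ of $C^\perp$. For each of the four vectors $\varepsilon\in\{\pm1\}^T$ whose entries have product $1$, put

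$$h_\varepsilon(z)=\frac14\Bigl(1+\sum_{t\in T}\varepsilon_tz_t\Bigr).$$

On $V(C)$ this is the indicator function of the set $V_\varepsilon$ of vertices that agree with $\varepsilon$ on $T$. By (2.1) we have $|V_\varepsilon|=|C|/4$.

The complement of $V_\varepsilon$ is a face. Hence there is a non-negative affine function on $V(C')$ that is positive exactly on $\varphi(V_\varepsilon)$. By Lemma 3 it is a positive multiple of $h_\varepsilon\circ\varphi^{-1}$, so the latter is affine. The claim follows because $z_e=\sum_\varepsilon\varepsilon_eh_\varepsilon(z)$.

Suppose next that $e$ lies in no such word. Let $F^\pm$ be the faces $\{z\in V(C)\mid z_e=\pm1\}$. Choose an affine function $f$ that is non-negative on $V(C')$ and vanishes exactly on $\varphi(F^-)$, and put $h=f\circ\varphi$.

Let $z\in F^+$, and let $A,B\in C$ be disjoint words with $e\in B$. By (2.2) we have $z+z\sigma_{A+B}=z\sigma_A+z\sigma_B$. Lemma 2, applied to both polytopes, shows that $\varphi$ preserves this relation. Therefore

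$$h(z)+h(z\sigma_{A+B})=h(z\sigma_A)+h(z\sigma_B).$$

The vertices $z\sigma_{A+B}$ and $z\sigma_B$ lie in $F^-$, so $h(z)=h(z\sigma_A)$. By (C3), the vectors $\sigma_A$ arising in this way generate the group $F^+$. Hence $h$ is constant on $F^+$, and so it is a positive multiple of $1+z_e$. Since $h\circ\varphi^{-1}=f$ is affine, the claim follows. □

## 4. Affine isomorphisms and symmetry groups

### 4.1. Factorization of isomorphisms

We begin with a third kind of symmetry. A *tetrad* of $C$ is a four-element word of $C\cap C^\perp$. For the cuts of a simple graph, the tetrads are the 4-cycles that are also cuts. A *root* is a vector $r\in\mathbb R^E$ whose support is a tetrad and whose non-zero entries are $\pm\frac12$, with an even number of minus signs. Roots have length one. Let

$$\rho_r(z)=z-2\langle r,z\rangle r$$

be the corresponding reflection, and let $W(C)$ be the group generated by all $\rho_r$.

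**Lemma 4.** *Every $\rho_r$ maps $V(C)$ onto itself.*

**Proof.** Let $Q$ be the support of $r$ and let $z\in V(C)$. Since $Q\in C^\perp$, the four signs $2r_ez_e$, $e\in Q$, have product $1$. If two of them are negative, then $\rho_r(z)=z$. Otherwise all four are equal, and $\rho_r(z)=z\sigma_Q$. This is a vertex because $Q\in C$. □

For example, take $r=\frac12\mathbf 1_Q$ for a tetrad $Q$ of a graph. The reflection replaces a cut $A$ by $A+Q$ if $A\cap Q$ is $\varnothing$ or $Q$, and it fixes all other cuts.

The rows and columns of an isomorphism are linear forms that take only the values $\pm1$ on the vertices. We determine such forms by a variant of the standard granularity argument for Boolean functions of low degree (O'Donnell (2014)).

**Lemma 5.** *Let $C$ be projective, and let $a\in\mathbb R^E$ satisfy $\langle a,z\rangle=\pm1$ for all $z\in V(C)$.*

(i) *If $C$ satisfies* (C1), *then $2a$ is an integer vector.*

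(ii) *If $2a$ is an integer vector, then either $a=\pm\mathbf 1_{\{e\}}$ for some $e$, or the support of $a$ is a four-element word of $C^\perp$ on which $a$ has entries $\pm\frac12$ with an odd number of minus signs.*

**Proof.** (i) Pair (2.2), at $z=\sigma_\varnothing$, with $a$. The left-hand side becomes a sum of four signs, which is even. Hence $\langle 2a,\mathbf 1_{A\cap B}\rangle\in\mathbb Z$ for all $A,B\in C$.

By (C1), the vectors $\mathbf 1_{A\cap B}$ generate a sublattice of $\mathbb Z^E$ of finite odd index. So the entries of $2a$ are rational numbers with odd denominators. On the other hand, (2.1) gives $a=|C|^{-1}\sum_z\langle a,z\rangle z$, so their denominators are powers of two. Therefore they are integers.

(ii) By (2.1) we have $\sum_ea_e^2=1$. Thus $a$ has either one non-zero entry $\pm1$ or four non-zero entries $\pm\frac12$. In the second case let $Q$ be the support. For every $z\in V(C)$ the four signs $2a_ez_e$, $e\in Q$, have sum $\pm2$, and so they have product $-1$. Taking $z=\sigma_\varnothing$ shows that the number of minus signs in $a$ is odd. Then $\prod_{e\in Q}z_e=1$ for all $z\in V(C)$, that is, $Q\in C^\perp$. □

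The essential point of the next proof is that the supports of size four are words not only of the dual code but also of the code itself. The final reduction by reflections resembles the comparison of orthogonal frames in lattices built from codes (Kitazume, Kondo and Miyamoto (1991)).

**Theorem 2.** *Suppose that $C$ satisfies* (C1) *and that $C'$ is projective. Then every affine isomorphism $\varphi$ from $P(C)$ to $P(C')$ can be written as*

$$\varphi=w\circ s\circ\pi, \tag{4.1}$$

*where $\pi$ is an equivalence from $C$ to $C'$, $s$ is a switching of $P(C')$, and $w\in W(C')$.*

**Proof.** Write $\varphi(z)=Uz$ with $U$ orthogonal. Lemma 5(i), applied to the rows of $U$, shows that $2U$ is an integer matrix. The columns of $U$ are the rows of $U^{-1}$, so Lemma 5(ii) applies to them with the code $C'$. Each column is therefore either a signed unit vector or a vector with four entries $\pm\frac12$ supported on a word of $C'^\perp$.

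We claim that the supports of size four belong to $C'$. For $A,B\in C$, identity (2.2) gives

$$\varphi(\sigma_\varnothing)-\varphi(\sigma_A)-\varphi(\sigma_B)+\varphi(\sigma_{A+B})=2\,(2U)\mathbf 1_{A\cap B}.$$

Four signs $t_1,\dots,t_4$ have product $1$ if and only if $t_1-t_2-t_3+t_4$ is divisible by 4. Hence the product

$$\varphi(\sigma_\varnothing)\,\varphi(\sigma_A)\,\varphi(\sigma_B)\,\varphi(\sigma_{A+B})$$

has entry $-1$ exactly where $(2U)\mathbf 1_{A\cap B}$ is odd. This product lies in the group $V(C')$. Thus the reduction of $2U$ modulo 2 maps every $A\cap B$ into $C'$. By (C1) it maps all of $\mathrm{GF}(2)^E$ into $C'$. In particular each of its columns is a word of $C'$, which proves the claim.

Suppose that $U$ has a column $u$ with support $Q$ of size four. We have shown that $Q$ is a tetrad of $C'$ and that $u$ has an odd number of minus signs. Reversing the sign of one non-zero entry of $u$ gives a root $r$ with $\langle r,u\rangle=\frac12$. Then $\rho_r(u)=u-r$ is a signed unit vector.

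The columns of $U$ that are already signed unit vectors are orthogonal to $u$. They are therefore supported outside $Q$, and $\rho_r$ fixes them. By Lemma 4, $\rho_rU$ is again an affine isomorphism from $P(C)$ to $P(C')$, and it has more signed unit columns than $U$. Repeating this step, we reach a signed permutation matrix. As noted in Section 2, such an isomorphism has the form $s\circ\pi$. □

Combining Lemma 1 with Theorems 1 and 2, we obtain the following theorem.

**Theorem 3.** *Let $N$ and $N'$ be cosimple regular matroids. Every combinatorial isomorphism from $P(N)$ to $P(N')$ is the restriction of an orthogonal map of the form* (4.1). *In particular, $P(N)$ and $P(N')$ are combinatorially equivalent if and only if $N$ and $N'$ are isomorphic.*

Some hypothesis on the code is needed in Theorem 2, as the following example shows.

***Example 1 (The simplex code of length 15).*** This projective code has 16 words, and all its non-zero words have size eight. So it has no tetrads. The maps of the form (4.1) number $16\cdot|\mathrm{GL}_4(2)|$. However, $P(C)$ is a 15-dimensional simplex and has $16!$ affine symmetries.

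### 4.2. The order of the symmetry group

Let $N$ be a cosimple regular matroid with cycle space $C$. By Theorem 3, the combinatorial, affine and isometric symmetry groups of $P(N)$ coincide. We denote this group by $\mathrm{Aut}(P(N))$.

Two tetrads meet in an even number of elements. If they meet in exactly two, their sum is again a tetrad. We divide the tetrads into *classes*, which are the connected components of the graph that joins two tetrads when they intersect. The next lemma is the regular case of the classification of self-orthogonal codes generated by words of weight four (Pless and Sloane (1975)). We include the short proof.

**Lemma 6.** *For each class there are disjoint two-element sets $L_1,\dots,L_k$, $k\ge2$, such that the class consists of the sets $L_i\cup L_j$, $i<j$.*

**Proof.** Choose disjoint pairs $L_1,\dots,L_k$, with $k$ as large as possible, such that all the sets $L_i\cup L_j$ belong to the class. Suppose that the class contains further tetrads. By connectedness, one of them, say $Q$, meets $\bigcup_iL_i$. The numbers $|Q\cap L_i|$ all have the same parity.

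If they are even, then $Q=L_i\cup L$ for some $i$ and some pair $L$ disjoint from all the $L_j$. For $j\ne i$, the set $L\cup L_j=Q+(L_i\cup L_j)$ belongs to the class. This contradicts the choice of $k$.

If they are odd and $k=2$, put $Q'=L_1\cup L_2$. The three pairs $Q\cap Q'$, $Q\setminus Q'$ and $Q'\setminus Q$ again contradict the choice of $k$.

If they are odd and $k\ge3$, the set $X=L_1\cup L_2\cup L_3\cup Q$ has seven elements. The words $L_1\cup L_2$, $L_1\cup L_3$ and $Q$ are the rows of a $3\times7$ matrix whose columns are all the non-zero vectors of $\mathrm{GF}(2)^3$. Let $S\subset\mathrm{GF}(2)^X$ be their span. Since $S\subset C\cap C^\perp$, the cycle space of the restriction $N|X$ lies between $S$ and $S^\perp$. These spaces have dimensions three and four, so it equals one of them. Then $N|X$ is the Fano matroid or its dual, which is impossible because $N$ is regular. □

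We call $k$ the *width* of the class. It is half the number of elements that the class covers.

**Theorem 4.** *Let $N$ be a cosimple regular matroid with cycle space $C$, and let $k_1,\dots,k_t$ be the widths of its classes of tetrads. Then*

$$|\mathrm{Aut}(P(N))|=|C|\cdot|\mathrm{Aut}(N)|\cdot k_1!\cdots k_t!. \tag{4.2}$$

**Proof.** Let $\mathcal F=\{\pm\mathbf 1_{\{e\}}\mid e\in E\}$. The stabilizer of $\mathcal F$ in $\mathrm{Aut}(P(N))$ consists of the maps $s\circ\pi$, and it has order $|C|\cdot|\mathrm{Aut}(N)|$. By Theorem 3, the orbit of $\mathcal F$ is its orbit under $W(C)$. Different classes cover disjoint sets of coordinates, so $W(C)$ is a direct product over the classes. It remains to show that a class of width $k$ contributes a factor $k!$.

Write $L_i=\{e_i,f_i\}$ and put

$$p_i=\tfrac12(\mathbf 1_{\{e_i\}}+\mathbf 1_{\{f_i\}}),\qquad q_i=\tfrac12(\mathbf 1_{\{e_i\}}-\mathbf 1_{\{f_i\}}).$$

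These $2k$ vectors are orthogonal and have equal length. The roots of the class are $\pm p_i\pm p_j$ and $\pm q_i\pm q_j$, $i<j$. Their reflections act by signed permutations on the $p_i$ and on the $q_i$ separately, and all permutations of the indices occur.

On these coordinates $\mathcal F$ consists of the vectors $\pm p_i\pm q_i$. Its images are therefore the sets

$$\{\pm p_i\pm q_{\tau(i)}\mid i=1,\dots,k\},$$

where $\tau$ runs over the permutations of $\{1,\dots,k\}$. These $k!$ sets are distinct. □

### 4.3. Cut polytopes of graphs

We now take $N=M(G)^*$. Two graphs without isolated vertices have isomorphic cycle matroids if and only if they are 2-isomorphic. For a 3-connected simple graph, every automorphism of $M(G)$ is induced by a unique automorphism of $G$ (Whitney (1933); see Oxley (2011)). Theorems 3 and 4 give the following corollary at once.

**Corollary 1.** *Let $G$ and $H$ be simple graphs without isolated vertices.*

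(i) *$\mathrm{CUT}(G)$ and $\mathrm{CUT}(H)$ are combinatorially equivalent if and only if $G$ and $H$ are 2-isomorphic.*

(ii) *If $G$ has $n$ vertices and $c$ connected components, then*

$$|\mathrm{Aut}(\mathrm{CUT}(G))|=2^{\,n-c}\,|\mathrm{Aut}(M(G))|\,k_1!\cdots k_t!,$$

*where $k_1,\dots,k_t$ are the widths of the classes of those 4-cycles of $G$ that are cuts.*

We can also characterize the singular graphs.

**Corollary 2.** *A connected simple graph $G$ with $n\geq3$ vertices is singular if and only if some 4-cycle of $G$ is a cut, or some automorphism of $M(G)$ is not induced by an automorphism of $G$. The only singular 3-connected graph is $K_4$. For every other 3-connected simple graph,*

$$\mathrm{Aut}(\mathrm{CUT}(G))\cong\mathbb Z_2^{\,n-1}\rtimes\mathrm{Aut}(G).$$

**Proof.** The first statement follows from Corollary 1(ii). Suppose that $G$ is 3-connected and that a 4-cycle is the cut between $S$ and its complement. Two opposite vertices of the cycle lie in $S$, and the other two lie outside $S$. If either side contained a further vertex, the two vertices of the cycle on that side would separate $G$. Hence $n=4$ and $G=K_4$. For the other 3-connected graphs there is no tetrad, and Whitney's theorem gives the result. □

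***Example 2 (Complete graphs).*** The three 4-cycles of $K_4$ are cuts. They form one class of width three, whose pairs are the perfect matchings. The group has order $8\cdot24\cdot3!=1152$, which explains the exceptional factor six of Deza, Grishukhin and Laurent (1991). For $n\ge5$ the order is $2^{n-1}n!$.

***Example 3 (The graphs $K_{2,m}$, $m\ge3$).*** Every 4-cycle is a cut, and there is one class, of width $m$. The cycle matroid has $2^mm!$ automorphisms. The group therefore has order $2^{2m+1}(m!)^2$, in agreement with Table 2 of Deza and Dutour Sikirić (2016).

***Example 4 (Two complete graphs joined by a 4-cycle).*** Take two disjoint copies of $K_5$, choose two vertices in each, and add the four edges between the chosen pairs. A cut of size four that splits one of the copies is a star. Hence the added edges form the only tetrad, and the group has order $2^{9}\cdot|\mathrm{Aut}(M(G))|\cdot2$. Thus the reflections also occur in graphs of minimum degree four.

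## 5. Cut algebras and binary codes

Let $\mathbb K$ be a field. The *cycle algebra* $\mathbb K[N]$ of a binary matroid $N$ is the monoid algebra of the monoid generated by the vectors $(\mathbf 1_A,1)$, where $A$ runs over the cycles. It is graded by the last coordinate. For $N=M(G)^*$ it is the *cut algebra* of $G$ (Sturmfels and Sullivant (2008); Römer and Saeedi Madani (2018, 2021)).

We use the following theorem of Gubeladze (1998). If two finitely generated submonoids of lattices, both without non-trivial units, have monoid algebras that are isomorphic as augmented $\mathbb K$-algebras, then the monoids are isomorphic.

**Corollary 3.** *Two cosimple regular matroids have isomorphic graded cycle algebras if and only if they are isomorphic. In particular, two simple graphs without isolated vertices have isomorphic graded cut algebras if and only if they are 2-isomorphic.*

**Proof.** A graded isomorphism preserves the augmentation, so the two monoids are isomorphic. An isomorphism of the monoids extends to a linear isomorphism of their real spans. It maps the irreducible elements, which are the vectors $(\mathbf 1_A,1)$, onto the irreducible elements. Hence it induces an affine isomorphism of the cycle polytopes, and Theorem 3 applies. The converse is clear. □

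Theorem 2 can also be stated in terms of the Hamming distance. The extension theorem of MacWilliams (1962) says that a *linear* isometry between binary linear codes is induced by a permutation of coordinates. Under (C1) we can describe all isometries, linear or not. This condition says that the square of the code is the whole space, which is typical for random codes of positive rate (Cascudo *et al.* (2015)).

**Corollary 4.** *Let $C$ satisfy* (C1), *and let $C'$ be a binary linear code of the same length. If there is a bijection from $C$ to $C'$ that preserves Hamming distances, then $C$ and $C'$ are equivalent. In that case, all such bijections extend to isometries of the ambient Hamming spaces if and only if $C$ has no tetrad.*

**Proof.** We have $\langle\sigma_A,\sigma_B\rangle=|E|-2|A+B|$. So the bijection preserves inner products, and it is induced by a unique orthogonal map. Then $V(C')$ satisfies (2.1), so $C'$ is projective and Theorem 2 applies. The isometries of the ambient spaces are the signed permutations. If there is no tetrad, then $w$ in (4.1) is the identity. If there is one, a reflection $\rho_r$ composed with an equivalence is not a signed permutation. □

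## 6. Concluding remarks

We have described all combinatorial isomorphisms between cycle polytopes of regular matroids. For cut polytopes this settles the equivalence problem and determines the symmetry group of every graph in terms of its cycle matroid.

The two parts of the argument have different ranges. The classification of affine isomorphisms needs only (C1), whereas the passage from combinatorial to affine isomorphisms uses (C2) and (C3). We do not know whether every combinatorial isomorphism between polytopes of projective codes is affine, even under (C1).

Our proofs also rely on the group structure of the vertex set, and they do not apply to cut cones. Deza, Goldengorin and Pasechnik (2006) determined the isometries of the cut cone of $K_n$. It would be of interest to know whether the cut cone of a general graph determines its cycle matroid.

## References

Barahona, F. and Grötschel, M. (1986). On the cycle polytope of a binary matroid. *J. Combin. Theory Ser. B* **40** 40–62.

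Barahona, F. and Mahjoub, A.R. (1986). On the cut polytope. *Math. Programming* **36** 157–173.

Cascudo, I., Cramer, R., Mirandola, D. and Zémor, G. (2015). Squares of random linear codes. *IEEE Trans. Inform. Theory* **61** 1159–1173.

Chimani, M., Juhnke-Kubitzke, M., Nover, A. and Römer, T. (2019). Cut polytopes of minor-free graphs. arXiv:1903.01817.

Deza, A., Goldengorin, B. and Pasechnik, D.V. (2006). The isometries of the cut, metric and hypermetric cones. *J. Algebraic Combin.* **23** 197–203.

Deza, M. and Dutour Sikirić, M. (2016). Enumeration of the facets of cut polytopes over some highly symmetric graphs. *Int. Trans. Oper. Res.* **23** 853–860. arXiv:1501.05407.

Deza, M., Grishukhin, V.P. and Laurent, M. (1991). The symmetries of the cut polytope and of some relatives. In *Applied Geometry and Discrete Mathematics*, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. **4** 205–220. Amer. Math. Soc.

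Deza, M. and Laurent, M. (1997). *Geometry of Cuts and Metrics*. Springer.

Friese, E. and Ladisch, F. (2016). Affine symmetries of orbit polytopes. *Adv. Math.* **288** 386–425.

Gubeladze, J. (1998). The isomorphism problem for commutative monoid rings. *J. Pure Appl. Algebra* **129** 35–65.

Hara, H., Aoki, S. and Takemura, A. (2010). Minimal and minimal invariant Markov bases of decomposable models for contingency tables. *Bernoulli* **16** 208–233.

Kitazume, M., Kondo, T. and Miyamoto, I. (1991). Even lattices and doubly even codes. *J. Math. Soc. Japan* **43** 67–87.

MacWilliams, F.J. (1962). *Combinatorial Problems of Elementary Abelian Groups*. Ph.D. thesis, Harvard University.

Minty, G.J. (1966). On the axiomatic foundations of the theories of directed linear graphs, electrical networks and network-programming. *J. Math. Mech.* **15** 485–520.

Nisan, N. and Szegedy, M. (1994). On the degree of Boolean functions as real polynomials. *Comput. Complexity* **4** 301–313.

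O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge Univ. Press.

Oxley, J. (2011). *Matroid Theory*, 2nd ed. Oxford Univ. Press.

Pless, V. and Sloane, N.J.A. (1975). On the classification and enumeration of self-dual codes. *J. Combin. Theory Ser. A* **18** 313–335.

Römer, T. and Saeedi Madani, S. (2018). Retracts and algebraic properties of cut algebras. *European J. Combin.* **69** 214–236.

Römer, T. and Saeedi Madani, S. (2021). Cycle algebras and polytopes of matroids. arXiv:2105.00185.

Sturmfels, B. and Sullivant, S. (2008). Toric geometry of cuts and splits. *Michigan Math. J.* **57** 689–709.

Su, Y. and Wagner, D.G. (2010). The lattice of integer flows of a regular matroid. *J. Combin. Theory Ser. B* **100** 691–703.

Tutte, W.T. (1956). A class of Abelian groups. *Canad. J. Math.* **8** 13–28.

Whitney, H. (1933). 2-isomorphic graphs. *Amer. J. Math.* **55** 245–254.
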